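\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\ic}{\mathit{ic}}
\newcommand{\CD}{\mathit{CD}}
\newcommand{\cP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\coUP}{\mathrm{coUP}}
\newcommand{\cE}{\mathrm{E}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\DTIME}{\mathrm{DTIME}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\tup}[1]{\langle #1\rangle}

\begin{document}
\title{The Polynomial-Time Instance Complexity Conjecture\\ and P-Printable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

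\begin{abstract}
The Instance Complexity Conjecture of Ko, Orponen, Sch\"oning, and Watanabe
says that every recursive set outside P has infinitely many instances whose
polynomial-time instance complexity reaches their polynomial-time Kolmogorov
complexity. We prove that the conjecture is equivalent to the statement that
every infinite set in NP has an infinite P-printable subset. It is therefore
false if NP contains a P-immune set, and in particular if NP does not have
p-measure~0. If it fails at all, it fails by an arbitrarily large recursive
margin. Under hardness hypotheses on NP we find counterexamples in NP, in
$\UP\cap\coUP$, and among the sets that are NP-complete under strong
nondeterministic reductions. The conjecture holds for generic oracles. For
random oracles it fails, even with distinguishing complexity in place of
Kolmogorov complexity.
\end{abstract}

\section{Introduction}

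Any decision problem becomes easy on a given input $x$ if we store $x$ in the
program, together with the answer. The price of this table entry is about the
Kolmogorov complexity of $x$. Ko, Orponen, Sch\"oning, and Watanabe
\cite{K+86,O+94} asked when one can do better. They defined the {\it instance
complexity\/} of $x$ with respect to $A$ as the size of the smallest fast
program that decides whether $x\in A$ and is never wrong on other inputs,
where it may decline to answer. An instance is {\it hard\/} if no such program
is substantially shorter than the table entry. Their {\it Instance Complexity
Conjecture\/} (ICC) asserts that intractability always shows itself in this
way: every recursive set outside P has infinitely many hard instances.

The conjecture has been verified for many classes of sets. Buhrman and Orponen
\cite{BO96} found exponentially many hard instances in every set that is
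complete for exponential time; see \cite{LMS00,Mu00} for related results.
Fortnow and Kummer \cite{FK96} proved ICC for recursive tally sets and for
recursive sets that are NP-hard under honest reductions, and they proved its
analogues for polynomial space and exponential time in full. On the negative
side, Kummer \cite{Ku96} refuted the analogue for r.e.\ sets without time
bounds. His counterexample is nonrecursive and leaves ICC itself untouched.
Fortnow and Kummer showed that ICC holds if $\cP=\NP$, and they constructed
oracles for which it fails. To our knowledge, no unrelativized hypothesis was
known to refute it.

We determine exactly what the conjecture amounts to. Our main result
(Theorem~\ref{th:main}) is:
\begin{quote}
{\it ICC holds if and only if every infinite set in NP has an infinite
P-printable subset.}
\end{quote}
The statement on the right is a familiar one
\cite{AR88,AW90,Al92,HRW97}, and it contradicts several standard hypotheses.
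Thus ICC is false if NP contains a P-immune set, if NE is almost everywhere
hard on average for E, or if some keyless hash function resists uniform
collision finders. We do not decide ICC unconditionally. A refutation would
separate P from NP, and we show that a proof would separate NP from EXP.

The equivalence comes with a gap theorem. Either every recursive set outside P
has instances whose instance complexity exceeds any given recursive function
of their Kolmogorov complexity, or there are sets in $\cE-\cP$ whose instance
complexity stays below an arbitrarily slowly growing recursive function of the
Kolmogorov complexity. We then show, under stronger hypotheses, that
restricting the conjecture to NP does not save it. Finally we consider typical
oracles, and the weaker form of ICC that uses distinguishing complexity.

The proofs are elementary, and several ingredients come from earlier work.
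Theorem~\ref{th:core} adapts Lynch's construction of complexity cores
\cite{Ly75} by the looking-back technique of Ladner \cite{La75}; arguments of
this kind also underlie the positive results in \cite{O+94,FK96}. The link
between printability and logarithmic Kolmogorov complexity is from
\cite{AR88}. Attaching an accepting computation to an instance, as we do in
Section~\ref{sec:np}, is a device used by Pavan and Selman \cite{PS04} to
separate completeness notions. Conditional examples of problems whose hard
inputs cannot be generated efficiently appear in \cite{CFM14,CJSW24}. These
examples do not bound the instance complexity, which is the additional
difficulty here.

\medskip
\noindent
{\it Notation and Definitions:\/}\\
We mostly use the notation of \cite{Ku96}. Strings are binary and are
identified with natural numbers in the usual way. The length of $x$ is $l(x)$,
the empty string is $\lambda$, and $\chi_A$ is the characteristic function of
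$A$. The word ``first'' refers to the ordering of strings by length and then
lexicographically, and ``almost all'' means all but finitely many. We write
$\log n$ for $\lfloor\log_2 n\rfloor$, with $\log 0=0$. Tuples $\tup{\cdots}$
are coded in polynomial time by strings whose length is linear in, and greater
than, the total length of the components. An {\it order\/} is a nondecreasing
unbounded recursive function $\nat\to\nat$. We put $\cE=\DTIME(2^{O(n)})$, and
NE is its nondeterministic counterpart.

An {\it interpreter\/} is a multitape Turing machine $M$ that receives a program
$p$ and an input $z$ on separate tapes. Its output $M(p,z)$ is a string or the
symbol $\perp$, which stands for ``don't know''. We fix an efficient universal
interpreter $U$: for every interpreter $M$ there are a string $e$ and a constant
$c$ such that $U(ep,z)=M(p,z)$ for all $p,z$, and $s$ steps of $M$ are simulated
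in at most $cs^2+c$ steps of $U$. A program $p$ is {\it $t$-bounded\/} if
$U(p,z)$ halts within $t(l(z))$ steps for every $z$. We let $U^t(p,z)=U(p,z)$ if
this value is $0$ or $1$ and appears within $t(l(z))$ steps, and
$U^t(p,z)={\perp}$ otherwise.

\begin{definition}[cf.\ Sipser \cite{Si83}]
The {\it Kolmogorov complexity\/} $C(x)$ is the least length of a program $p$
with $U(p,\lambda)=x$. For $C^t(x)$ we require in addition that the computation
takes at most $t(l(x))$ steps. The {\it distinguishing complexity\/} $\CD^t(x)$
is the least length of a $t$-bounded program that outputs $1$ on $x$ and on no
other input.
\end{definition}

\begin{definition}[Ko, Orponen, Sch\"oning, Watanabe]
A program $p$ is {\it $A$-consistent\/} if $U(p,z)\in\{\chi_A(z),\perp\}$ for all
$z$. The {\it instance complexity\/} $\ic^t(x:A)$ is the least length of a
$t$-bounded $A$-consistent program $p$ with $U(p,x)=\chi_A(x)$.
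\end{definition}

These quantities can only decrease when $t$ grows. So we may and do assume that
every polynomial time bound is nondecreasing and large enough to make them
finite. Note that $C^t(x)$ and $\CD^t(x)$ tend to infinity with $l(x)$.

\begin{definition}[\cite{O+94,FK96}]
A set $A$ has {\it p-hard instances\/} if for every polynomial $t$ there are a
polynomial $t'$ and a constant $c$ such that
$$\ic^t(x:A)\ \geq\ C^{t'}(x)-c\quad\mbox{for infinitely many } x.$$
{\it ICC\/} is the statement that every recursive set $A\notin\cP$ has p-hard
instances. {\it ICC for $\CD$\/} is the same statement with $\CD^{t'}$ in place
of $C^{t'}$.
\end{definition}

A program that prints $x$ can be used to recognize $x$, with polynomial
overhead. Hence ICC implies ICC for $\CD$.

\begin{definition}[Hartmanis, Yesha \cite{HY84}]
A set $T$ is {\it P-printable\/} if its elements of length at most $n$ can be
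listed in time polynomial in $n$.
\end{definition}

For brevity we call a set {\it elusive\/} if it is infinite and has no infinite
P-printable subset.

\medskip
\noindent
{\it Remark:\/} All our counterexamples rest on the difference between checking
and finding. Suppose that every input of interest carries a key that is easy to
check and hard to find. A program that prints the input must contain enough
information to recover the key. A program that decides the input is handed the
key and only has to check it. If moreover the answer depends on very little of
the input, then the second program is far shorter than the first. The main
theorem says that ICC fails exactly when such keys exist.

\section{A version of Lynch's core theorem}\label{sec:core}

Lynch \cite{Ly75} proved that every recursive set outside P has an infinite
recursive {\it complexity core}, a set of inputs on which every algorithm for
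the set almost always exceeds every polynomial time bound. We need a variant for
a single time bound, in which the core belongs to P. We also need a converse:
every infinite set in P carries all the hardness of some set outside P whose
instance complexity grows as slowly as we like. Together these two results turn
ICC into a statement about P alone.

The first lemma is the usual tool for looking back \cite{La75}.

\begin{lemma}\label{lem:delay}
For every total recursive $F:\nat^2\to\nat$ there are numbers
$0=n_0<n_1<\cdots$ such that $n_{k+1}>F(k,n_k)$ for all $k$, and the order
$\iota(n)=\max\{k:n_k\leq n\}$ is computable in time polynomial in $n$.
\end{lemma}

\begin{proof}
Let $n_{k+1}=n_k+F(k,n_k)+s_k+1$, where $s_k$ is the number of steps used to
compute $F(k,n_k)$. To find $\iota(n)$, generate $n_1,n_2,\ldots$ and stop as
soon as a value exceeds $n$ or an evaluation of $F$ takes more than $n$ steps.
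At most $n+1$ evaluations are started.
\end{proof}

Note that $\iota(n)\leq n$. The second lemma is our source of short programs.

\begin{lemma}\label{lem:label}
Let $A\subseteq S$ with $S\in\cP$. Let $h$ be a polynomial-time computable
function such that $\chi_A(x)=\chi_A(y)$ whenever $x,y\in S$ and $h(x)=h(y)$.
Then there are a polynomial $t$ and a constant $c$ such that
$$\ic^t(x:A)\leq l(h(x))+c\ \mbox{ for } x\in S,\qquad
  \ic^t(x:A)\leq c\ \mbox{ for } x\notin S.$$
\end{lemma}

\begin{proof}
Define an interpreter $M$ as follows. If $z\notin S$, then $M(p,z)=0$. If
$z\in S$ and $p=b\,h(z)$ for a bit $b$, then $M(p,z)=b$. Otherwise
$M(p,z)={\perp}$. At most $l(h(z))+2$ symbols of $p$ have to be read, so the
running time is bounded by a polynomial in $l(z)$ that does not depend on $p$.
The empty program is $A$-consistent and decides every $x\notin S$. For $x\in S$,
the program $\chi_A(x)\,h(x)$ is $A$-consistent and decides $x$. Now pass from
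$M$ to $U$.
\end{proof}

\begin{theorem}\label{th:core}
Let $A\notin\cP$ be recursive and let $t$ be a polynomial. Then there are an
infinite set $S\in\cP$ and an order $\iota$, computable in time polynomial in
its argument, such that
$$\ic^t(x:A)>\iota(l(x))\quad\mbox{for all } x\in S.$$
\end{theorem}

\begin{proof}
Fix a decision procedure for $A$. Say that $p$ is {\it refuted at $n$\/} if there
is a string $z$ with $l(z)\leq\log n$ such that the procedure halts on $z$ within
$n$ steps and $U^t(p,z)=1-\chi_A(z)$. A program that is refuted at $n$ is refuted
at all larger numbers. Let
$$S_k=\{x: U^t(p,x)={\perp}\mbox{ for every $p$ with $l(p)\leq k$ that is not
refuted at } l(x)\}.$$
Whether $x\in S_k$ can be decided in time polynomial in $l(x)+2^k$. An
$A$-consistent program is never refuted, so $\ic^t(x:A)>k$ for all $x\in S_k$.

We claim that $S_k$ is infinite. Let $J$ be the finite set of programs of length
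at most $k$ that are never refuted. For $p\in J$ we have
$U^t(p,z)\in\{\chi_A(z),\perp\}$ for all $z$. For all sufficiently long $x$, the
programs of length at most $k$ that are not refuted at $l(x)$ are exactly those
in $J$. If $S_k$ were finite, then for almost all $x$ some $p\in J$ would satisfy
$U^t(p,x)=\chi_A(x)$. Running all programs in $J$ would put $A$ into P.

Apply Lemma~\ref{lem:delay}, taking for $F(k,n)$ the maximum of $2^{k+1}$ and the
length of the first string in $S_k$ of length at least $n$. Let
$$S=\{x: x\in S_{\iota(l(x))}\}.$$
Since $2^{\iota(n)}\leq n+1$, we have $S\in\cP$. For every $k$, the first string
in $S_k$ of length at least $n_k$ is shorter than $n_{k+1}$, so it belongs to
$S$. Thus $S$ is infinite.
\end{proof}

For the converse we divide $S$ into very long intervals and place a single bit
of hard information on each of them.

\begin{theorem}\label{th:converse}
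Let $S\in\cP$ be infinite and let $f$ be an order. Then there are an order
$\iota$ with $\iota(n)\leq\min(f(n),n)$, computable in time polynomial in $n$,
and bits $b_0,b_1,\ldots$ such that
$$A=\{x\in S: b_{\iota(l(x))}=1\}$$
belongs to $\cE-\cP$. For some polynomial $t$ and constant $c$ we have
$\ic^t(x:A)\leq f(l(x))+c$ for $x\in S$, and $\ic^t(x:A)\leq c$ for $x\notin S$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:delay}, taking for $F(k,n)$ the maximum of
$\min\{m:f(m)\geq k+1\}$ and the length of the first string in $S$ of length at
least $n$. Then $f(n_k)\geq k$ for all $k$, so $\iota\leq f$. Let $x_k$ be the
first string in $S$ of length at least $n_k$. Then $\iota(l(x_k))=k$.

Fix a list $p_0,p_1,\ldots$ in which every program occurs infinitely often, with
$p_k$ computable in time polynomial in $k$. Let $b_k=0$ if $U(p_k,x_k)$ outputs
$1$ within $2^{l(x_k)}$ steps, and $b_k=1$ otherwise.

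Given $x\in S$ of length $n$, we compute $k=\iota(n)$ and $n_k$ in polynomial
time. Since $l(x_k)\leq n$, exhaustive search finds $x_k$, and then $b_k$, in
time $2^{O(n)}$. Hence $A\in\cE$.

Suppose that $A\in\cP$. Then some program $p$ computes $\chi_A$ on $U$ in
polynomial time. Choose $k$ with $p_k=p$, so large that this program halts on
$x_k$ within $2^{l(x_k)}$ steps. Then $b_k=1-\chi_A(x_k)$. But
$\chi_A(x_k)=b_k$ by the definition of $A$, a contradiction.

The bounds on the instance complexity follow from Lemma~\ref{lem:label} with
$h(x)=\iota(l(x))$.
\end{proof}

Nothing in this section depends on how the complexity of a string is measured.
This gives a criterion for every variant of the conjecture at once.

\begin{corollary}\label{cor:transfer}
For each polynomial $t$ let $K^t$ be a function from strings to numbers that
tends to infinity with the length. The following are equivalent.
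\begin{enumerate}
\item[(1)] ICC holds with $K^{t'}$ in place of $C^{t'}$.
\item[(2)] For every infinite $S\in\cP$ and every order $f$ there is a polynomial
$t'$ such that $K^{t'}(x)\leq f(l(x))$ for infinitely many $x\in S$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (2). Given a recursive $A\notin\cP$ and a polynomial $t$, take $S$ and
$\iota$ from Theorem~\ref{th:core}. For some $t'$ and infinitely many $x\in S$ we
have $K^{t'}(x)\leq\iota(l(x))<\ic^t(x:A)$.

Now assume that (2) fails for $S$ and $f$. Take $A$, $t$, and $c$ from
Theorem~\ref{th:converse}, applied to $S$ and $\lfloor f/2\rfloor$. For every
$t'$, the difference $K^{t'}(x)-\ic^t(x:A)$ is at least $f(l(x))/2-c$ for almost
all $x\in S$, and at least $K^{t'}(x)-c$ for all $x\notin S$. So it tends to
infinity, and (1) fails.
\end{proof}

\section{When the Instance Complexity Conjecture fails}\label{sec:main}

In this section we prove the main theorem, in a form that also measures by how
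much the conjecture holds or fails. We start with two known properties of
elusive sets (cf.\ \cite{AR88,Al92}). A polynomial-time function $u$ is
{\it honest\/} on a set if there is a polynomial $r$ with
$l(y)\leq r(l(u(y)))$ for all $y$ in that set.

\begin{lemma}\label{lem:elusive}
Let $S$ be elusive.
\begin{enumerate}
\item[(a)] If $S\in\cP$, then for every polynomial $t$ and every constant $d$ we
have $C^t(x)>d\log l(x)$ for almost all $x\in S$.
\item[(b)] If $S'$ is infinite and is mapped into $S$ by a polynomial-time
function $u$ that is honest on $S'$, then $S'$ is elusive.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $\{x\in S:C^t(x)\leq d\log l(x)\}$ is P-printable: for each
$m\leq n$, run all programs of length at most $d\log m$ for $t(m)$ steps and keep
the outputs of length $m$ that lie in $S$. So this set is finite.

(b) Suppose that $T\subseteq S'$ is infinite and P-printable. Then
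$u(T)\subseteq S$ is infinite, because $u$ is finite-to-one on $S'$. The elements
of $u(T)$ of length at most $n$ are images of elements of $T$ of length at most
$r(n)$. So $u(T)$ is P-printable, a contradiction.
\end{proof}

If P contains no elusive set, then much more than ICC is true.

\begin{theorem}\label{th:pos}
Suppose that P contains no elusive set. Let $A\notin\cP$ be recursive and let $t$
be a polynomial. Then there is a polynomial $t'$ such that, for every total
recursive function $g$,
$$\ic^t(x:A)>g(C^{t'}(x))\quad\mbox{for infinitely many } x.$$
\end{theorem}

\begin{proof}
Take $S$ and $\iota$ from Theorem~\ref{th:core}, and let $T\subseteq S$ be
infinite and P-printable. Consider the following interpreter. Given $p$, it runs
$U(p,\lambda)$. If this computation halts after $s$ steps with output $k$, it
searches for the least $n\geq s$ such that $\iota(n)\geq k$ and $T$ contains a
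string of length $n$, and it outputs the first such string.

The running time is polynomial in $n$, which is the length of the output. Hence
there are a polynomial $t'$ and a constant $c$ such that for every $k$ some
string $x_k\in S$ satisfies
$$C^{t'}(x_k)\leq C(k)+c,\qquad \ic^t(x_k:A)>\iota(l(x_k))\geq k.$$

We may assume that $g$ is nondecreasing. For $k=g(m)+m$ we have
$C(k)\leq\log m+O(1)$. So if $m$ is large, then $C^{t'}(x_k)\leq m$ and
$\ic^t(x_k:A)>g(m)\geq g(C^{t'}(x_k))$. Since $\iota(l(x_k))\geq m$, infinitely
many different strings arise in this way.
\end{proof}

In the other case we obtain not just one counterexample, but a set all of whose
honest Turing predecessors lack hard instances. Here $B$ is {\it honestly Turing
reducible\/} to $A$ if $\chi_B=N^A$ for an oracle machine $N$ with the following
property: there is a polynomial $r$ such that, for any oracle and any input $y$,
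$N$ takes at most $r(l(y))$ steps and each query $u$ satisfies
$l(y)\leq r(l(u))$.

\begin{theorem}\label{th:neg}
Suppose that P contains an elusive set, and let $f$ be an order. Then there is a
set $A\in\cE-\cP$ with the following property. For $B=A$, and for every $B$ that
is honestly Turing reducible to $A$, there is a polynomial $t$ such that for
every polynomial $t'$
$$\ic^t(y:B)\leq f(C^{t'}(y))\quad\mbox{for almost all } y.$$
\end{theorem}

\begin{proof}
Let $S\in\cP$ be elusive. Apply Theorem~\ref{th:converse} to $S$ and the order
$n\mapsto\lfloor f(\log\log n)/2\rfloor$, and let $\iota$, $b_0,b_1,\ldots$, and
$A$ be as stated there. Let $\chi_B=N^A$, with $N$ and $r$ as above. This covers
the case $B=A$.

Let $S'$ be the set of all $y$ on which $N^A$ queries some element of $S$. Since
$A\subseteq S$, all answers before the first such query are $0$. Hence
$S'\in\cP$, and the first query in $S$ is a polynomial-time function of $y$ that
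is honest on $S'$. By Lemma~\ref{lem:elusive}, $S'$ is finite or elusive, and for
every polynomial $t'$
\begin{equation}\label{eq:low}
C^{t'}(y)>\log l(y)\quad\mbox{for almost all } y\in S'.
\end{equation}

Define an interpreter which, given $p$ and $z$, simulates $N$ on $z$. A query
$u\notin S$ is answered by $0$. A query $u\in S$ is answered by bit number
$\iota(l(u))$ of $p$, counting from $0$. If $p$ has no such bit, the interpreter
outputs $\perp$. Since $\iota(l(u))\leq l(u)\leq r(l(z))$, the running time is
bounded by a polynomial in $l(z)$ that does not depend on $p$.

Every finite prefix of $b_0b_1\cdots$ is a $B$-consistent program for this
interpreter. The empty prefix decides every $y\notin S'$, and the prefix of
length $\iota(r(l(y)))+1$ decides $y$ in any case. Thus there are a polynomial
$t$ and a constant $c$ such that $\ic^t(y:B)\leq c$ for $y\notin S'$, and
$$\ic^t(y:B)\ \leq\ f(\log\log r(l(y)))/2+c\ \leq\ f(\log l(y))$$
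for almost all $y$. On $S'$ the theorem now follows from (\ref{eq:low}). Outside
$S'$ it follows because $f(C^{t'}(y))$ tends to infinity.
\end{proof}

\begin{theorem}\label{th:main}
The following statements are equivalent.
\begin{enumerate}
\item[(1)] ICC holds.
\item[(2)] There is an order $f$ such that for every $A\in\cE-\cP$ and every
polynomial $t$ there is a polynomial $t'$ with $\ic^t(x:A)>f(C^{t'}(x))$ for
infinitely many $x$.
\item[(3)] Every infinite set in P has an infinite P-printable subset.
\item[(4)] Every infinite set in NP has an infinite P-printable subset.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) implies (2) with $f(n)=\lfloor n/2\rfloor$. By Theorem~\ref{th:neg}, (2)
implies (3). By Theorem~\ref{th:pos} with $g(n)=n$, (3) implies (1).

The equivalence of (3) and (4) is known (see \cite{AR88,Al92}); we include the
argument. Clearly (4) implies (3). Suppose that $L\in\NP$ is elusive. The set of
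all $\tup{y,w}$ such that $w$ is a witness for $y\in L$ is infinite and belongs
to P. The first projection maps it honestly into $L$, so it is elusive by
Lemma~\ref{lem:elusive}(b).
\end{proof}

Thus there is no intermediate version of the conjecture. The extremely weak
statement (2) already implies the extremely strong conclusion of
Theorem~\ref{th:pos}.

We now list some hypotheses that refute ICC. Recall that a set is
{\it $\mathcal C$-immune\/} if it is infinite and has no infinite subset in the
class $\mathcal C$. It is {\it $\mathcal C$-bi-immune\/} if its complement is
$\mathcal C$-immune as well.

\begin{corollary}\label{cor:false}
Each of the following hypotheses implies that ICC is false.
\begin{enumerate}
\item[(a)] NP contains a P-immune set.
\item[(b)] There are $L\in\NE$ and $\epsilon>0$ such that every set in E differs
from $L$ on at least $\epsilon2^n$ strings of length $n$, for almost all $n$.
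\item[(c)] There is $L\in\NE\cap\mathrm{coNE}$ such that every set in E differs
from $L$ at almost every length.
\item[(d)] There is a polynomial-time function $H$ that maps $\{0,1\}^{2n}$ into
$\{0,1\}^n$ for every $n$, such that no deterministic polynomial-time algorithm
on input $0^n$ finds a collision of $H$ in $\{0,1\}^{2n}$ for infinitely many $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case we find an elusive set in NP.

(a) P-printable sets belong to P, so a P-immune set is elusive.

(b) Let $\alpha=\limsup_n 2^{-n}|L\cap\{0,1\}^n|$. Comparing $L$ with $\emptyset$
gives $\alpha\geq\epsilon$. Choose a rational $\beta$ with
$\alpha-\epsilon/2<\beta<\alpha$. Let $S$ consist of all $\tup{0^{2^n},v}$ where
$v$ lists at least $\beta2^n$ different elements of $L$ of length $n$, each with
a witness. Then $S$ is an infinite set in P, and the strings belonging to $n$
have length $2^{O(n)}$.

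Suppose that $T\subseteq S$ is infinite and P-printable. The elements of $L$ that
are listed in members of $T$ form a set $D\in\cE$. For infinitely many $n$ it has
at least $\beta2^n$ elements of length $n$. For all large $n$ of this kind, $D$
differs from $L$ on fewer than $(\alpha+\epsilon/2-\beta)2^n<\epsilon2^n$ strings
of length $n$, contrary to the hypothesis.

(c) Argue as in (b), but let $v$ list all strings of length $n$, each with a
witness for membership or for nonmembership in $L$. An infinite P-printable
subset yields a set in E that agrees with $L$ at infinitely many lengths.

(d) The collisions of $H$ form an elusive set in P.
\end{proof}

Lutz's {\it measure hypothesis\/} states that NP does not have p-measure 0. By a
theorem of Mayordomo \cite{Ma94} it implies that NP contains a
$\DTIME(2^n)$-bi-immune set. So it implies (a), and it refutes ICC.

Read in the other direction, Theorem~\ref{th:main} explains why ICC has resisted
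proof.

\begin{corollary}\label{cor:true}
If ICC holds, then $\NP\neq\EXP$, and some deterministic polynomial-time
algorithm on input $0^n$ prints an $n$-bit prime for infinitely many $n$. If ICC
fails, then $\cP\neq\NP$.
\end{corollary}

\begin{proof}
EXP contains P-immune sets \cite{BS85}, and the primes form an infinite set in P
\cite{AKS04}. This gives the first two claims. The last one is from \cite{FK96}.
It also follows from Theorem~\ref{th:main}: if $\cP=\NP$, then prefix search
prints the first string of each length in any given set in P.
\end{proof}

An infinitely-often polynomial-time construction of primes is known for
pseudodeterministic algorithms \cite{CLORS23}. As far as we know, it is open for
deterministic ones.

\section{NP sets without hard instances}\label{sec:np}

The counterexamples of Theorem~\ref{th:neg} are built by diagonalization and lie
in E. Since natural NP-complete sets do have p-hard instances unless $\cP=\NP$
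\cite{FK96}, one might hope that the conjecture survives inside NP. We give three
kinds of counterexamples in NP.

The new difficulty is that the key might reveal the answer. In the first
construction we prevent this by asking a question that is much harder than
finding the key. The hypothesis is the one used in \cite{PS04}. As noted above,
it follows from the measure hypothesis.

\begin{theorem}\label{th:np}
Suppose that NP contains a $\DTIME(2^{n^\epsilon})$-bi-immune set for some
$\epsilon>0$. Then for every order $f$ there are a set $A\in\NP-\cP$ and a
polynomial $t$ such that for every polynomial $t'$
$$\ic^t(x:A)\leq f(C^{t'}(x))\quad\mbox{for almost all } x.$$
\end{theorem}

\begin{proof}
Let $L\in\NP$ be bi-immune as in the hypothesis. Choose an integer $a\geq1$ and a
polynomial-time predicate $V$ such that, for $n\geq2$, we have $0^n\in L$ iff
$V(0^n,w)$ holds for some $w$ of length $n^a$. Choose an integer $d$ with
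$d\epsilon\geq a+1$.

Apply Lemma~\ref{lem:delay} with $F(k,n)=\min\{m:f(\log m)\geq2(k+1)\}$. Then
$\iota(n)\leq f(\log n)/2$ for all $n$. Let $D=\{n_k:k\geq2\}$ and note that
$\{0^n:n\in D\}\in\cP$. Define
\begin{align*}
S&=\{\tup{0^n,w}: n\in D,\ l(w)=n^a,\ V(0^n,w)\},\\
A&=\{\tup{0^n,w}\in S: 0^{n^d}\in L\}.
\end{align*}
Clearly $S\in\cP$ and $A\in\NP$. The complement of $L$ has no infinite subset in
P, so $0^n\in L$ for infinitely many $n\in D$, and $S$ is infinite. The first
projection maps $S$ honestly into the P-immune set $L$. Hence $S$ is elusive by
Lemma~\ref{lem:elusive}(b).

For $x=\tup{0^n,w}\in S$, the value $\chi_A(x)$ depends only on $n$, and $n$ is
determined by $\iota(n)$. By Lemma~\ref{lem:label} and
Lemma~\ref{lem:elusive}(a) there are $t$ and $c$ such that, for every $t'$ and
almost all $x\in S$,
$$\ic^t(x:A)\ \leq\ \iota(n)+c\ \leq\ f(\log l(x))\ \leq\ f(C^{t'}(x)).$$
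Outside $S$ the instance complexity is bounded by $c$.

It remains to show that $A\notin\cP$. Suppose otherwise, and for $b\in\{0,1\}$
let
$$E_b=\{0^{n^d}: n\in D,\ 0^n\in L,\ \chi_L(0^{n^d})=b\}.$$
On input $0^m$ with $m=n^d$ and $n\in D$, try all $w$ of length $n^a$. If none
satisfies $V(0^n,w)$, then $0^m$ is in neither set. If one does, then
$\chi_L(0^m)=\chi_A(\tup{0^n,w})$. This decides $E_0$ and $E_1$ in time
$2^{n^a}m^{O(1)}=O(2^{m^\epsilon})$. One of the two sets is infinite, which
contradicts the bi-immunity of $L$.
\end{proof}

If keys are unique and exist for every $n$, then polynomial hardness is enough.
We ask for the next key. If this were easy, all keys could be found one after
the other.

\begin{theorem}\label{th:up}
Let $w_0,w_1,\ldots$ be strings with $l(w_n)\leq q(n)$ for a polynomial $q$.
Suppose that $W=\{\tup{0^n,w_n}:n\in\nat\}$ belongs to P and is elusive. Then
there are a sparse set $A\in(\UP\cap\coUP)-\cP$ and a polynomial $t$ such that
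$\ic^t(x:A)=o(C^{t'}(x))$ for every polynomial $t'$.
\end{theorem}

\begin{proof}
Let $S=\{\tup{0^n,w_n,i,b}: n\in\nat,\ 1\leq i\leq q(n+1),\ b\in\{0,1\}\}$. Let
$A$ consist of those tuples in $S$ for which $w_{n+1}$ has an $i$-th bit and this
bit is $b$. The set $A$ is sparse. It belongs to $\UP\cap\coUP$, because
$w_{n+1}$ can be guessed and verified unambiguously.

If $A\in\cP$, then $w_{n+1}$ can be computed from $0^n$ and $w_n$ in time
polynomial in $n$. Starting from $w_0$, we could print all of $W$. So
$A\notin\cP$.

On $S$, membership in $A$ depends only on $\tup{n,i,b}$. By
Lemma~\ref{lem:label}, there is a polynomial $t$ such that
$\ic^t(x:A)=O(\log l(x))$ on $S$ and $\ic^t(x:A)=O(1)$ elsewhere. By
Lemma~\ref{lem:elusive}(b), $S$ is elusive, so $\log l(x)=o(C^{t'}(x))$ on $S$ by
Lemma~\ref{lem:elusive}(a).
\end{proof}

For a concrete example let $w_n$ be the list of the prime factorizations of
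$2^1-1,\ldots,2^n-1$, with the factors in nondecreasing order. Then $W\in\cP$ by
\cite{AKS04}. The resulting set $A$ is essentially the problem of factoring the
next number $2^{n+1}-1$, given the factorizations of all previous ones.

\begin{corollary}\label{cor:mersenne}
ICC fails for a sparse set in $\UP\cap\coUP$, unless there is an algorithm that,
for infinitely many $n$, factors all of $2^1-1,\ldots,2^n-1$ in time polynomial
in $n$.
\end{corollary}

Thus the theorem of Fortnow and Kummer on tally sets is unlikely to extend to
sparse sets. We next show that their theorem on NP-hard sets is unlikely to
extend to nondeterministic or nonuniform reductions.

A {\it strong nondeterministic many-one reduction\/} from $B$ to $A$ \cite{AM77}
is a nondeterministic polynomial-time machine that has at least one output on
every input $z$, such that each output $x$ satisfies $\chi_A(x)=\chi_B(z)$. The
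{\it NP-machine hypothesis\/} states that there are an NP machine accepting $0^*$
and an $\epsilon>0$ such that no algorithm with time bound $2^{n^\epsilon}$ finds
an accepting computation on $0^n$ for infinitely many $n$. Hitchcock and Pavan
\cite{HP08} proved that it follows from the measure hypothesis.

\begin{theorem}\label{th:complete}
Assume the NP-machine hypothesis and let $0<\gamma<1$. Then there are a set $A$,
a polynomial $t$, and $\delta>0$ such that $A$ is NP-complete under strong
nondeterministic many-one reductions and, for $T(n)=2^{n^\delta}$,
$$\ic^t(x:A)\leq C^T(x)^\gamma\quad\mbox{for almost all } x.$$
In particular $A$ has no p-hard instances. Moreover, $A\notin\cP$ unless
$\NP=\coNP$, and $A\notin\cP/\mathrm{poly}$ unless
$\NP\subseteq\cP/\mathrm{poly}$.
\end{theorem}

\begin{proof}
For $n\geq2$, code the accepting computations on $0^n$ by strings $w$ of length
$n^a$, recognized by a polynomial-time predicate $V(0^n,w)$. Choose an integer
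$d$ with $1/d<\epsilon\gamma$ and define
\begin{align*}
S&=\{\tup{0^n,w,z}: n\geq2,\ l(w)=n^a,\ V(0^n,w),\ l(z)^d\leq n\},\\
A&=\{\tup{0^n,w,z}\in S: z\in\SAT\}.
\end{align*}
Then $S\in\cP$ and $A\in\NP$. To reduce SAT to $A$, given $z$ put
$n=\max(2,l(z)^d)$, guess and verify $w$, and output $\tup{0^n,w,z}$. A suitable
$w$ always exists, and it can also be supplied as advice. This proves
completeness and the last sentence of the theorem.

Let $\delta=\epsilon/(2a+2)$. For almost all $x=\tup{0^n,w,z}\in S$ we have
$l(x)\leq n^{a+1}$, so $T(l(x))\leq2^{n^{\epsilon/2}}$. Running all programs of
length at most $n^\epsilon/2$ for $2^{n^{\epsilon/2}}$ steps, and checking their
outputs, takes less than $2^{n^\epsilon}$ steps when $n$ is large. By hypothesis
this search produces an accepting computation on $0^n$ for only finitely many
$n$. Hence $C^T(x)>n^\epsilon/2$ for almost all $x\in S$.

Lemma~\ref{lem:label} with $h(x)=z$ gives $t$ and $c$ such that
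$$\ic^t(x:A)\ \leq\ n^{1/d}+c\ \leq\ (n^\epsilon/2)^\gamma\ \leq\ C^T(x)^\gamma$$
for almost all $x\in S$, while $\ic^t(x:A)\leq c$ outside $S$. Finally, $T$
eventually dominates every polynomial $t'$, so $C^T(x)\leq C^{t'}(x)$ for almost
all $x$.
\end{proof}

The table collects the status of ICC when it is restricted to various classes.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||p{5.3cm}|p{5.9cm}|l||} \hline
class & ICC is & reference\\ \hline\hline
recursive tally sets & true & \cite{FK96}\\ \hline
recursive sets that are NP-hard under honest reductions & true & \cite{FK96}\\ \hline
E, or all recursive sets & true iff NP has no elusive set & Thm.~\ref{th:main}\\ \hline
NP & false under the measure hypothesis & Thm.~\ref{th:np}\\ \hline
sparse sets in $\UP\cap\coUP$ & false if the numbers $2^n-1$ are hard to factor
in the above sense & Cor.~\ref{cor:mersenne}\\ \hline
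NP-complete sets under strong nondeterministic reductions & false under the
NP-machine hypothesis, if $\NP\neq\coNP$ & Thm.~\ref{th:complete}\\ \hline
\end{tabular}
\end{center}

\section{Generic and random oracles}\label{sec:oracles}

Two questions remain. All hypotheses used so far assert hardness almost
everywhere; would a worst-case separation suffice? And does the conjecture become
true if $C$ is replaced by $\CD$? We give evidence that both answers are
negative.

Relative to an oracle $X$, all machines, including $U$, may query $X$, and
``recursive'' means recursive in $X$. The proofs of
Corollary~\ref{cor:transfer} and Theorem~\ref{th:main} relativize without change.

\begin{theorem}\label{th:generic}
ICC holds relative to every oracle in a comeager set.
\end{theorem}

\begin{proof}
We use a standard coding argument (cf.\ \cite{BI87}). Fix an oracle machine $M$
that runs in polynomial time $q$ for all oracles. Let $y_n^X$ be the string of
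length $n$ whose $i$-th bit is $\chi_X(\tup{0^n,0^{q(n)},i})$. The set $T^X$ of
all $y^X_n$ that are accepted by $M^X$ is P-printable relative to $X$. Let $G_m$
be the class of oracles $X$ such that $M^X$ accepts only finitely many strings or
$T^X$ contains a string of length at least $m$.

We show that $G_m$ contains a dense open class. Let $\sigma$ be a finite partial
characteristic function, and let $m'\geq m$ exceed the length of every string in
its domain. If no oracle extending $\sigma$ makes $M$ accept a string of length
at least $m'$, then every such oracle is in $G_m$. Otherwise let $X$ extend
$\sigma$ and let $M^X$ accept a string $x$ of length $n\geq m'$. Extend $\sigma$
so that it agrees with $X$ on all strings of length at most $q(n)$. The strings
$\tup{0^n,0^{q(n)},i}$ are still free, and we set them to the bits of $x$. Every
oracle $Y$ with these values has $x\in T^Y$, so it is in $G_m$.

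Intersecting over all $M$ and $m$, we get a comeager class of oracles for which
statement (3) of Theorem~\ref{th:main} holds.
\end{proof}

Separations such as $\cP\neq\NP$ and $\cE\neq\NE$ also hold for a comeager class
of oracles, since they are obtained by finite extensions. So no relativizing
proof can derive the failure of ICC from them.

For $\CD$, an elusive set is not obviously enough, because a string that is hard
to find may still be easy to single out. By Corollary~\ref{cor:transfer} we need
a set in P whose elements cannot even be {\it isolated\/} by short programs. (See
\cite{DKMW13} for limits on isolation in another setting.) We use large
collections of independent witnesses. If a program accepts exactly one such
collection, then a certain monotone function has many pivotal variables, and
this is unlikely.

\begin{theorem}\label{th:random}
Relative to a random oracle, with probability $1$, ICC fails even for $\CD$.
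\end{theorem}

\begin{proof}
Let $N=2^k$ with $k\geq1$. For $1\leq i\leq N$ and $w\in\{0,1\}^{2N}$, the
{\it block\/} $(i,w)$ is the set of the $2N$ strings $\tup{0^N,i,w,j}$ with
$1\leq j\leq2N$. A block is {\it full\/} if it is contained in the oracle $X$. A
{\it selection\/} is a set of at least $N/2$ blocks with pairwise different first
components. We code it by a string of length $N(2N+1)\leq3N^2$, writing for each
$i$ either $1w$ or $0^{2N+1}$. Let $S_N$ be the set of selections all of whose
blocks are full, and let $S=\bigcup_N S_N$. Then $S\in\cP^X$.

For fixed $N$, let $W$ be the set of full blocks, and let $W_i$ consist of those
with first component $i$. The blocks belong to $W$ independently, each with
probability $2^{-2N}$. Thus the $W_i$ are independent, and each is nonempty with
probability
$$\rho=1-(1-2^{-2N})^{2^{2N}},\qquad 3/5\leq\rho\leq3/4.$$
By Chebyshev's inequality, $S_N$ is empty with probability $O(1/N)$. Since $N$
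runs through the powers of $2$, the set $S$ is infinite with probability $1$.

\medskip
\noindent
{\it Claim:\/} For every program $p$ and every polynomial $t$, the probability
that $U^t(p,x)=1$ for exactly one $x\in S_N$ is at most
$t(3N^2)\,2^{-N}+4/\sqrt N$.

\smallskip
\noindent
{\it Proof:\/} Generate $X$ as follows. First choose an oracle $X_0$ uniformly at
random, subject to the condition that no block for this $N$ is full. Then choose
$W$ independently and fill the blocks in $W$. We fix $X_0$ and consider
probabilities over $W$.

For a selection $x$, let $X_x$ be $X_0$ with the blocks of $x$ filled. Let $F$ be
the family of selections $x$ such that $U^t(p,x)=1$ with oracle $X_x$. Let $Q_x$
be the set of blocks outside $x$ in which this computation makes a query. Neither
$F$ nor $Q_x$ depends on $W$, and $|Q_x|\leq t(3N^2)$. If $x\subseteq W$ and
$Q_x\cap W=\emptyset$, then the computation on $x$ is the same with oracle $X$ as
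with oracle $X_x$. The probability that some selection $x\subseteq W$ has
$Q_x\cap W\neq\emptyset$ is at most
$$\sum_x 2^{-2N|x|}\cdot t(3N^2)\,2^{-2N}\ \leq\
(1+2^{2N}2^{-2N})^N\,t(3N^2)\,2^{-2N}\ =\ t(3N^2)\,2^{-N}.$$
So it suffices to bound by $4/\sqrt N$ the probability that exactly one member of
$F$ is contained in $W$.

Choose independent sets $V_i$, each distributed as $W_i$ conditioned on being
nonempty, and independent bits $\beta_i$, each equal to $1$ with probability
$\rho$. We may assume that $W_i=V_i$ if $\beta_i=1$, and $W_i=\emptyset$
otherwise. Fix the $V_i$. Let $h(\beta)=1$ if some member of $F$ is contained in
$W$, and $h(\beta)=0$ otherwise. This function is monotone. Call $i$
{\it pivotal\/} if flipping $\beta_i$ changes $h$, and let $s(\beta)$ be the
number of pivotal $i$ with $\beta_i=1$. If exactly one member of $F$ is contained
in $W$, then the first components of its blocks are all counted, so
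$s(\beta)\geq N/2$.

We use the standard bound on the total influence of a monotone function. The
event that $i$ is pivotal is independent of $\beta_i$, and monotonicity gives
$\mathbb E[h\cdot(\beta_i-\rho)]=\rho(1-\rho)\Pr[i\mbox{ is pivotal}]$. Hence, by
the Cauchy--Schwarz inequality,
$$\mathbb E[s]=\frac1{1-\rho}\,\mathbb E\Big[h\sum_i(\beta_i-\rho)\Big]
\leq\frac{\sqrt{N\rho(1-\rho)}}{1-\rho}\leq\sqrt{3N}.$$
By Markov's inequality, $\Pr[s\geq N/2]\leq4/\sqrt N$. This proves the claim.
$\Box$

\medskip
There are fewer than $2N^{1/4}$ programs of length at most $k/4$. So the
probability that $\CD^t(x)\leq k/4$ for some $x\in S_N$ is at most
$$2N^{1/4}\big(t(3N^2)\,2^{-N}+4/\sqrt N\big),$$
and the sum of these bounds over $k$ converges. For $k\geq8$ and $x\in S_N$ we
have $(\log l(x))/9\leq k/4$. By the Borel--Cantelli lemma, the following holds
with probability $1$: for every polynomial $t$,
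$$\CD^t(x)>(\log l(x))/9\quad\mbox{for almost all } x\in S.$$
Thus condition (2) of Corollary~\ref{cor:transfer} fails for $\CD$ relative
to $X$.
\end{proof}

\noindent
{\it Remark:\/} We leave two problems open. For ICC restricted to NP we have
sufficient conditions for failure, but no exact criterion. For $\CD$ we have the
exact criterion of Corollary~\ref{cor:transfer}, but we know of no standard
unrelativized hypothesis that violates it.

\end{document}
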